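\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ag}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stability of the effective matrix]{Resonances and stability of the effective matrix in multiscale homogenization}
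\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the effective matrix of $-\dv(A(x/\e_1,\dots,x/\e_n)\nabla)$ depends on the ratios of the scales, when no separation is assumed. Rational ratios form a dense set of resonances, at which this matrix is known to jump. We prove that for two scales all the jumps are removable. If $A$ is of class $C^s$, the effective matrices at irrational ratios lie on a closed $C^s$ curve through the two matrices of reiterated homogenization, and at the ratio $p/q$ every $H$-limit is within $O((|p|+|q|)^{-s})$ of this curve. Neither a Diophantine condition nor small contrast is needed. The exponent is sharp, and in dimension $d\ge3$ every positive smooth function of the ratio occurs as a diagonal entry. For any number of scales, smoothness persists along every polynomial curve of ratios with rational coefficients. It is lost once two ratios vary freely: for $n\ge3$ the effective matrix of a smooth medium belongs to $W^{1,p}$ for $p<2$, in general not to $W^{1,2}$, and generically has no limit at any rational point.
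\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We consider the elliptic operators
\begin{equation}\label{eq.op}
-\dv\big(A(x/\e_1,\dots,x/\e_n)\nabla\big)\qquad\text{in }\Omega\subset\R^d,
\end{equation}
where $A(y_1,\dots,y_n)$ is $1$-periodic in each $y_i\in\R^d$. When the scales are separated, that is, $\e_1\to0$ and $\e_{i+1}/\e_i\to0$, they can be homogenized one after another, and the result is a fixed constant matrix \cite{BLP,AB}. In an actual composite the ratios $\e_{i+1}/\e_i$ are finite, and they are known only approximately. This led Niu and Zhuge \cite{NZ23} to ask which parts of the theory are \emph{stable}, that is, insensitive to the ratios. They studied two such questions, one on the regularity of solutions and one on the effective equation.

The first question has been settled. Uniform H\"older estimates were obtained in \cite{NZ23}, and uniform $W^{1,p}$ estimates in \cite{NZ24}. The uniform Lipschitz estimate, left open in both papers, was recently proved by Niu, Wang, Xu and Zhuge \cite{NWXZ}.

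On the second question, the available evidence points to instability. For fixed rationally independent scales the medium is quasi-periodic, and it has a homogenized matrix \cite{Koz,JKO}. This matrix comes from a degenerate cell problem with small divisors, and the convergence to it can be arbitrarily slow \cite{BBMM}. Golden, Goldstein and Lebowitz \cite{GGL85,GGL90} showed that it can be discontinuous at rational ratios. Positive results are known in two special situations. If each coordinate $x_i$ oscillates at a single scale of its own, the effective matrix is locally Lipschitz in the ratios \cite[Section 4.3]{NZ23}; such a medium is periodic for all values of the ratios. For analytic coefficients, Niu, Xu and Zhuge \cite{NXZ} constructed a ratio-dependent effective matrix which is very accurate when the ratios are small, and compared it with the reiterated one. To our knowledge, nothing beyond qualitative continuity at rationally independent scales was known for a general $A$ and comparable scales.

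In this paper we answer the second question for general coefficients. It turns out that the answer depends on the number of ratios that are allowed to vary. In a one-parameter family, such as a two-scale medium or a twisted bilayer, the effective matrix passes smoothly through all resonances. With two or more free ratios, the resonances become true singularities.

\subsection{Assumptions and main results}
Let $d\ge2$ and $n\ge2$. We assume that $A$ is real, not necessarily symmetric, and satisfies the following conditions.
\begin{itemize}
\item Periodicity: $A$ is defined on the torus $\T^{d\times n}=(\R^d/\Z^d)^n$.
\item Ellipticity: for some $\Lambda\in(0,1]$ and all $y$ and $\xi$,
\begin{equation}\label{ellipticity}
A(y)\xi\cdot\xi\ge\Lambda|\xi|^2,\qquad |A(y)\xi|\le\Lambda^{-1}|\xi|.
\end{equation}
\item Smoothness: for some non-integer $s>0$ and some $L$,
\begin{equation}\label{smoothness}
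\norm{A}_{C^s(\T^{d\times n})}\le L.
\end{equation}
\end{itemize}
The H\"older coefficients of \cite{NZ23,NWXZ} correspond to $s<1$. Unless stated otherwise, constants depend only on $d,n,\Lambda,L$ and $s$.

It is convenient to work with the frequencies $\lm=(1/\e_1,\dots,1/\e_n)$, and to allow any $\lm\in\R^n$. We write
\[
x\otimes\lm=(\lm_1x,\dots,\lm_nx),\qquad A_\lm(x)=A(x\otimes\lm).
\]
We call $\lm$ \emph{irrational} if $a\cdot\lm\neq0$ for all $a\in\Z^n\setminus\{0\}$. In this case $A_{T\lm}$ $H$-converges as $T\to\infty$ to a constant matrix $\hA(\lm)$, which depends only on the direction $[\lm]\in\RP^{n-1}$. A sequence $\lm^{(k)}$ is called \emph{nonresonant} if
\begin{equation}\label{nonres}
|a\cdot\lm^{(k)}|\to\infty\qquad\text{for every }a\in\Z^n\setminus\{0\}.
\end{equation}
This means that no beat between the periods is macroscopic. Separated scales form a nonresonant sequence. Our first result describes the two-scale problem in all regimes.

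\begin{theorem}\label{thm.two}
Let $n=2$ and let $A$ satisfy \eqref{ellipticity}--\eqref{smoothness}. Then $\hA$ extends from the irrational directions to a function on $\RP^1$ with
\begin{equation}\label{est.main}
\norm{\hA}_{C^s(\RP^1)}\le C.
\end{equation}
In particular, $\hA\in C^\infty(\RP^1)$ if $A\in C^\infty$. The estimate is false if $C^s(\RP^1)$ is replaced by $C^\sigma(\RP^1)$ with $\sigma>s$. Moreover, let $|\lm^{(k)}|\to\infty$ and $[\lm^{(k)}]\to\rho\in\RP^1$.
\begin{enumerate}
\item[(i)] If $\rho$ is irrational, or if $\rho=[p:q]$ with $p,q\in\Z$ and $|q\lm_1^{(k)}-p\lm_2^{(k)}|\to\infty$, then $A_{\lm^{(k)}}$ $H$-converges to $\hA(\rho)$.
\item[(ii)] If $\rho=[p:q]$ with $p,q$ coprime integers, then every $H$-limit $A^*$ of a subsequence of $A_{\lm^{(k)}}$ satisfies
\[
\norm{A^*-\hA(\rho)}_{L^\infty(\Omega)}\le C(|p|+|q|)^{-s}.
\]
\end{enumerate}
\end{theorem}

By (i), $\hA([0:1])$ and $\hA([1:0])$ are the two matrices obtained by reiterated homogenization, in the two possible orders. By (ii), the usual homogenized matrix of $A(x/\e,x/(r\e))$, viewed as a function of $r>0$, is a $C^s$ function plus a Thomae-type function supported on the rationals. Thus a small uncertainty in the ratio has a small effect on the effective equation, except at resonances of low order. One can also compute $\hA(\rho)$ from the periodic cell problem at a nearby rational ratio, with an error bound that is uniform in $\rho$.

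The theorem covers twisted square bilayers in the plane. Let $R_\theta$ be the rotation by $\theta$, let $\mathfrak a(z_1,z_2)$ be a periodic scalar conductivity, and put
\[
A(y_1,y_2)=\mathfrak a(y_1+R_{\pi/2}y_2,\ y_1-R_{\pi/2}y_2)I,\qquad \lm=\e^{-1}(\cos\tfrac\theta2,\sin\tfrac\theta2).
\]
Then $A_\lm(x)=\mathfrak a(R_{\theta/2}x/\e,R_{-\theta/2}x/\e)I$. Hence the effective conductivity at incommensurate angles extends to a $C^s$ function of the twist angle $\theta$. For two-phase layers, see Remark \ref{rmk.twophase}.

The next theorem is a converse. It shows that smoothness is the only restriction on the dependence of an entry on the ratio.

\begin{theorem}\label{thm.converse}
Let $n=2$ and $d\ge3$. A function on $\RP^1$ is the entry $\hA_{33}$ for some smooth, symmetric, uniformly elliptic $A$ if and only if it is smooth and positive.
\end{theorem}

We turn to an arbitrary number of scales, and begin with one-parameter families.

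\begin{theorem}\label{thm.curve}
Let $A$ satisfy \eqref{ellipticity}--\eqref{smoothness}. Let $\lm_1(t),\dots,\lm_n(t)\in\Q[t]$ be linearly independent polynomials of degree at most $D$. Then $t\mapsto\hA(\lm(t))$, defined for transcendental $t$, extends to a continuous function $h$ on $\R$. For every compact interval $\mathcal I$ and every non-integer $\sigma\in(0,s/D]$,
\[
\norm{h}_{C^\sigma(\mathcal I)}\le C,
\]
where $C$ depends also on $\mathcal I$, $\sigma$ and the polynomials. If $t_k\to t$ and the sequence $T_k\lm(t_k)$ is nonresonant, then $A_{T_k\lm(t_k)}$ $H$-converges to $h(t)$.
\end{theorem}

For example, for the geometric scales $\e_i=\e r^{i-1}$ and smooth $A$, the effective matrix extends smoothly to all $r\in[0,1]$. Its value at $r=0$ is the reiterated matrix.

Our last theorem describes what happens when all the ratios are free. We denote by $\mathcal A$ the open convex subset of $C^\infty(\T^{d\times n};\R^{d\times d})$ formed by the uniformly elliptic coefficients. Limits of $\hA$ are taken along irrational vectors.

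\begin{theorem}\label{thm.many}
Let $n\ge3$ and let $A$ satisfy \eqref{ellipticity}--\eqref{smoothness}.
\begin{enumerate}
\item[(i)] $\hA$ has a limit at every $\lm$ for which the lattice $\{a\in\Z^n:a\cdot\lm=0\}$ has rank at most one.
\item[(ii)] For all $A$ in a dense $G_\delta$ subset of $\mathcal A$, $\hA$ has no limit at any point of $\Q^n\setminus\{0\}$.
\item[(iii)] Let $2s>nd$. On every affine line that contains an irrational vector, $\hA$ extends to an absolutely continuous function of total variation at most $C$, where $C$ is independent of the line.
\item[(iv)] Let $2s>nd+2$. Then $\hA\in W^{1,p}_{\rm loc}(\R^n\setminus\{0\})$ for all $1\le p<2$. For $p=2$ this fails for a trigonometric polynomial $A$.
\end{enumerate}
\end{theorem}

All these results concern the limit equation, and we make no claim about the speed of convergence to it. For quantitative estimates at a fixed $\lm$, see \cite{NWXZ}.

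\subsection{Main ingredients of the proofs}
We index the Fourier modes on $\T^{d\times n}$ by integer matrices $K\in\Z^{d\times n}$. In physical space the mode $K$ has the frequency $K\lm\in\R^d$, and the small divisors are the numbers $|K\lm|$. The cell problem for the \emph{gradient} of the corrector involves $\lm$ only through the projections
\[
\Pi(K\lm),\qquad\text{where }\Pi(\xi)=\frac{\xi\xi^T}{\xi^T\xi}.
\]
We use here the lifting to the torus of \cite{Koz}, and the classical representation of effective matrices by projections and Neumann series \cite{GP,Mil}.

The key observation is that for two scales these projections do not see the small divisors. If $K$ has rank one, then $K=ka^T$ and $K\lm=(a\cdot\lm)k$. This vector can be arbitrarily small, but $\Pi(K\lm)=\Pi(k)$ does not depend on $\lm$. If $K$ has rank two, then it has a nonzero integer $2\times2$ minor, and so $|K\lm|\ge|\lm|/|K|$ for \emph{every} $\lm$. In both cases $\Pi(K\lm)$ extends holomorphically in the ratio to a strip of width $c|K|^{-2}$. For a curve of degree $D$, we cancel the common factor of the components of $K\lm(t)$ and obtain a strip of width $c|K|^{-2D}$. For $n\ge3$ a matrix of rank two has a kernel, and this is the source of the singularities.

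To pass from single modes to the full cell problem at arbitrary contrast, we regard the effective matrix as a function of a general, possibly complex, Fourier symbol. The modes with $|K|>N$ contribute $O(N^{-2s})$ to this function, uniformly in the symbol. Hence $\hA$ is approximated within $N^{-2s}$ by functions holomorphic in a strip of width $N^{-2}$. The argument of Bernstein's inverse approximation theorem then gives \eqref{est.main}.

Regularity of lifted correctors on the torus, uniform in real frequencies, is also an ingredient of \cite{NWXZ}; Lemma \ref{lem.tail} below is an elementary $L^2$ counterpart. Continuity across rational directions has been proved by other methods for a different object, the homogenized boundary data \cite{SZ,FZ}. Theorem \ref{thm.converse} combines the classical exact formula for shear-type media with an expansion in simple fractions, in the tradition of \cite{Wolff,Bon}.

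\subsection{Open questions}
Theorem \ref{thm.converse} prescribes a single entry and needs $d\ge3$. We do not know whether every smooth closed curve of positive definite matrices is the effective matrix of a smooth two-scale medium. We also do not know whether Theorem \ref{thm.many}(iii) holds for all $s>0$.

\subsection{Organization of the paper}
Section 2 treats the cell problem for a general symbol, and Section 3 relates it to $H$-convergence. Theorems \ref{thm.curve} and \ref{thm.two} are proved in Section 4, Theorem \ref{thm.converse} in Section 5, and Theorem \ref{thm.many} in Section 6.

\section{The effective matrix as a function of the symbol}

For $K\in\Z^{d\times n}$ with columns $k_1,\dots,k_n$, we put $K\cdot y=\sum_ik_i\cdot y_i$, so that $K\cdot(x\otimes\lm)=(K\lm)\cdot x$. The Frobenius norm of a matrix is $|\cdot|$ and its operator norm is $\norm{\cdot}$. For a function $f=\sum_Kf_Ke^{2\pi\ii K\cdot y}$ on the torus, $\Ag f=f_0$ is its mean and $\norm f_2$ is its $L^2$ norm. The partial sum over $|K|\le N$ is denoted by $S_Nf$. We say that $f$ has degree at most $N$ if $f=S_Nf$. By Jackson's theorem, for every $M>0$ there is a real trigonometric polynomial $A^M$ of degree at most $M$ with
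\begin{equation}\label{jackson}
\norm{A-A^M}_\infty\le CM^{-s}.
\end{equation}

Set $B=I-\Lambda^3A$ and $\kappa=1-\Lambda^4/2$. By \eqref{ellipticity},
\[
|B\xi|^2\le(1-2\Lambda^4+\Lambda^4)|\xi|^2\le\kappa^2|\xi|^2.
\]
A \emph{symbol} is a family of matrices $\Gamma(K)\in\C^{d\times d}$ such that
\begin{equation}\label{symbol}
\Gamma(0)=0,\qquad\norm{\Gamma(K)}\le\kappa^{-1/2}\quad\text{for all }K.
\end{equation}
It acts on vector and matrix fields by $(\Gamma f)_K=\Gamma(K)f_K$. The operator $B\Gamma$ has norm at most $\sqrt\kappa<1$ on $L^2$. Hence there is a unique matrix field $P=P[\Gamma]\in L^2$ with
\begin{equation}\label{eq.P}
P=B(I+\Gamma P),
\end{equation}
and $\norm P_2\le C$. We define
\[
E=I+\Gamma P,\qquad J=AE=\Lambda^{-3}(E-P),\qquad\Phi(\Gamma)=\Ag J=\Lambda^{-3}(I-\Ag P).
\]

We call $\Gamma$ a \emph{projection symbol} if each $\Gamma(K)$ is a real orthogonal projection and $\Gamma(-K)=\Gamma(K)$. In this case $E$ is real, and
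\begin{equation}\label{cell}
\Gamma E=E-I,\qquad\Gamma(AE)=0.
\end{equation}
Conversely, \eqref{cell} gives $\Gamma BE=E-I$, so that $BE$ solves \eqref{eq.P}. Thus \eqref{cell} determines $E$, column by column, and $\Phi(\Gamma)$ does not depend on the choice of $\Lambda$.

\begin{lemma}\label{lem.tail}
For every symbol $\Gamma$ and every $N>0$,
\[
\norm{P-S_NP}_2\le CN^{-s}.
\]
The same estimate holds for $E$ and $J$.
\end{lemma}

\begin{proof}
Let $\tau(N)=\norm{P-S_NP}_2$. Fix $\theta\in(0,1)$ so small that $\vartheta:=\sqrt\kappa\,(1-\theta)^{-s}<1$, and put $N'=(1-\theta)N$. By \eqref{eq.P},
\[
P=B(I+\Gamma S_{N'}P)+B\Gamma(P-S_{N'}P).
\]
If we replace $B$ by $I-\Lambda^3A^{\theta N}$ in the first term, that term becomes a polynomial of degree at most $N$. By \eqref{jackson}, it changes by at most $CN^{-s}$ in $L^2$. Therefore
\[
\tau(N)\le CN^{-s}+\sqrt\kappa\,\tau(N').
\]
The finite number $m=\sup_{0<N\le R}N^s\tau(N)$ thus satisfies $m\le C+\vartheta m$, with $C$ independent of $R$. This proves the estimate for $P$. The estimates for $E$ and $J$ follow from their definitions.
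\end{proof}

\begin{lemma}\label{lem.diff}
For any two symbols $\Gamma$ and $\Gamma'$,
\begin{align}
|\Phi(\Gamma)-\Phi(\Gamma')|&\le C\sum_{j\ge0}4^{-js}\max_{|K|\le2^j}\norm{\Gamma(K)-\Gamma'(K)},\label{diff1}\\
|\Phi(\Gamma)-\Phi(\Gamma')|&\le C\sum_{K\ne0}|K|^{-2s}\norm{\Gamma(K)-\Gamma'(K)}.\label{diff2}
\end{align}
In particular, $\Phi$ is continuous under pointwise convergence of symbols, and
\begin{equation}\label{diff3}
|\Phi(\Gamma)-\Phi(\Gamma')|\le CN^{-2s}\qquad\text{if }\Gamma(K)=\Gamma'(K)\text{ for }|K|\le N.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=P[\Gamma]$ and $P'=P[\Gamma']$. By \eqref{eq.P},
\[
P-P'=(\Id-B\Gamma)^{-1}B(\Gamma-\Gamma')P'.
\]
The adjoint of $(\Id-B\Gamma)^{-1}B$ is $(\Id-B^T\Gamma^*)^{-1}B^T$. It maps the constant field $I$ to the solution $Q$ of \eqref{eq.P} for the coefficient $A^T$ and the symbol $\Gamma(K)^*$. Taking means and using Parseval's identity, we obtain
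\[
\Phi(\Gamma)-\Phi(\Gamma')=-\Lambda^{-3}\sum_{K\ne0}Q_K^*\big(\Gamma(K)-\Gamma'(K)\big)P'_K.
\]
Lemma \ref{lem.tail} applies to both $Q$ and $P'$. The Cauchy--Schwarz inequality on each shell $2^{j-1}<|K|\le2^j$ gives \eqref{diff1}. The bound $|Q_K|+|P'_K|\le C|K|^{-s}$ gives \eqref{diff2}. The last two assertions follow from \eqref{diff1}.
\end{proof}

We will also need the lamination formula.

\begin{lemma}\label{lem.lam}
Let $K_0\ne0$, $0<\delta<1$ and $A(y)=(1+\delta\cos2\pi K_0\cdot y)I$. Let $\Gamma$ be a projection symbol which equals a fixed matrix $\Pi_0$ at all nonzero multiples of $K_0$. Then
\[
\Phi(\Gamma)=I-\big(1-\sqrt{1-\delta^2}\big)\Pi_0.
\]
\end{lemma}

\begin{proof}
Write $A=\mathfrak aI$. The harmonic mean of $\mathfrak a$ is $\mathfrak h=\sqrt{1-\delta^2}$. The field $E=I+(\mathfrak h/\mathfrak a-1)\Pi_0$ satisfies $AE=\mathfrak a(I-\Pi_0)+\mathfrak h\Pi_0$. Hence it solves \eqref{cell}, and it remains to take the mean of $AE$.
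\end{proof}

\section{$H$-convergence without scale separation}

Let $\Omega$ be a bounded domain. We use two standard facts on $H$-convergence \cite[Theorem 6.5 and Lemma 10.3]{Tar}. First, every sequence $A_k$ satisfying \eqref{ellipticity} has a subsequence that $H$-converges in $\Omega$ to some $A^*$, with $\norm{A^*(x)}\le\Lambda^{-3}$. Second, suppose that $A_k$ $H$-converges to $A^*$, that $O\subset\Omega$ is a ball, that $\dv(A_k\nabla u_k)=0$ in $O$, and that $u_k\rightharpoonup u$ in $H^1(O)$. Then $A_k\nabla u_k\rightharpoonup A^*\nabla u$ in $L^2(O)$.

The next lemma compares an $H$-limit with $\Phi(\Gamma)$ when only finitely many modes are known to oscillate.

\begin{lemma}\label{lem.H}
Let $\Gamma$ be a projection symbol and $N\ge1$. Assume that
\begin{equation}\label{cond.H}
|K\lm^{(k)}|\to\infty\quad\text{and}\quad\Pi(K\lm^{(k)})\to\Gamma(K)\qquad\text{for }0<|K|\le4N.
\end{equation}
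If $A_k:=A_{\lm^{(k)}}$ $H$-converges to $A^*$, then $\norm{A^*-\Phi(\Gamma)}_{L^\infty(\Omega)}\le CN^{-s}$.
\end{lemma}

\begin{proof}
Let $F=S_NE$ and $G=S_NJ$. Since $J=AE$, Lemma \ref{lem.tail} and \eqref{jackson} give
\[
\norm{G-A^NF}_2\le CN^{-s},\qquad\norm F_2\le C.
\]
The functions $|G-A^NF|^2$ and $|F|^2$ have degree at most $4N$. By \eqref{cond.H}, their compositions with $x\otimes\lm^{(k)}$ converge weakly to their means. Using \eqref{jackson} again, we find for every ball $O\subset\Omega$ that
\begin{equation}\label{resid}
\limsup_{k\to\infty}\fint_O|G-AF|^2(x\otimes\lm^{(k)})\,dx\le CN^{-2s}.
\end{equation}

Define $F^{(k)}$ by multiplying each Fourier coefficient $F_K$, $K\neq0$, on the left by $\Pi(K\lm^{(k)})$. Define $G^{(k)}$ from $G$ in the same way, using $I-\Pi(K\lm^{(k)})$. By \eqref{cell} and \eqref{cond.H}, $F^{(k)}\to F$ and $G^{(k)}\to G$ uniformly.

Fix a unit vector $e$ and write $\xi_K=K\lm^{(k)}$. Then $F^{(k)}(x\otimes\lm^{(k)})e=\nabla w_k$, where
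\[
w_k(x)=e\cdot x+\sum_{0<|K|\le N}\frac{\xi_K\cdot F_Ke}{2\pi\ii|\xi_K|^2}\,e^{2\pi\ii\xi_K\cdot x}\rightharpoonup e\cdot x\quad\text{in }H^1(O).
\]
The field $g_k=G^{(k)}(x\otimes\lm^{(k)})e$ is divergence free and converges weakly to $\Phi(\Gamma)e$. By \eqref{resid}, the residual $r_k=g_k-A_k\nabla w_k$ satisfies
\[
\limsup_{k\to\infty}\norm{r_k}_{L^2(O)}\le CN^{-s}|O|^{1/2}.
\]

Let $v_k\in H^1_0(O)$ solve $\dv(A_k\nabla v_k)=\dv r_k$, so that $\norm{\nabla v_k}_{L^2(O)}\le C\norm{r_k}_{L^2(O)}$. Passing to a subsequence, we may assume that $v_k\rightharpoonup v$. The flux
\[
A_k\nabla(w_k+v_k)=g_k-r_k+A_k\nabla v_k
\]
is divergence free, so it converges weakly to $A^*(e+\nabla v)$. It follows that
\[
\norm{A^*e-\Phi(\Gamma)e}_{L^2(O)}\le CN^{-s}|O|^{1/2}.
\]
Since $O$ is arbitrary, the Lebesgue differentiation theorem completes the proof.
\end{proof}

\begin{corollary}\label{cor.H}
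Let $\lm^{(k)}$ be nonresonant, and assume that $\Pi(K\lm^{(k)})\to\Gamma(K)$ for every $K\ne0$. Then $A_{\lm^{(k)}}$ $H$-converges to $\Phi(\Gamma)$. In particular, for irrational $\lm$,
\begin{equation}\label{formula}
\hA(\lm)=\Phi(\Gamma_\lm),\qquad\text{where }\Gamma_\lm(K)=\Pi(K\lm)\text{ for }K\neq0.
\end{equation}
\end{corollary}

\begin{proof}
Every $K\ne0$ has a nonzero row, so \eqref{nonres} implies \eqref{cond.H} for all $N$. By Lemma \ref{lem.H}, every $H$-convergent subsequence has the limit $\Phi(\Gamma)$. The assertion follows by compactness.
\end{proof}

\section{Smooth dependence on one parameter}

\subsection{Removing the small divisors}
Let $\lm(t)$, $D$ and $\mathcal I$ be as in Theorem \ref{thm.curve}. After clearing denominators, we may assume that $\lm_i\in\Z[t]$. In this subsection and the next one, constants may depend on $\mathcal I$ and on these polynomials.

For $K\ne0$, the polynomial vector $K\lm(t)$ is not identically zero, by linear independence. Let $g_K\in\Z[t]$ be a greatest common divisor of its components. Write
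\[
K\lm(t)=g_K(t)\eta_K(t),\qquad\eta_K\in\Z[t]^d.
\]

\begin{lemma}\label{lem.strip}
There is $c_0>0$ such that, for every $K\ne0$, the matrix
\[
\Gamma^z(K):=\Pi(\eta_K(z))
\]
is holomorphic in $\{z\in\C:\operatorname{dist}(z,\mathcal I)<c_0|K|^{-2D}\}$ and has norm at most $\kappa^{-1/2}$ there.
\end{lemma}

\begin{proof}
The coefficients of $K\lm(t)$ are $O(|K|)$, and the same is true of $\eta_K$. Indeed, a factor in $\Z[t]$ of a nonzero polynomial has no larger Mahler measure, and in bounded degree the Mahler measure is comparable to the largest coefficient \cite[Section 1.6]{BG}.

The components $\eta_1,\dots,\eta_d$ of $\eta_K$ are coprime in $\Q[t]$. Hence there are $u_i\in\Q[t]$ with
\begin{equation}\label{bezout}
u_1\eta_1+\dots+u_d\eta_d=1.
\end{equation}
We may take $\deg u_i\le D-1$. This is clear if some $\eta_i$ is a nonzero constant. Otherwise, say $\eta_1\neq0$, we reduce $u_2,\dots,u_d$ modulo $\eta_1$ and adjust $u_1$.

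Thus \eqref{bezout} is a solvable system of $2D$ linear equations for the coefficients of the $u_i$. Its matrix has integer entries of size $O(|K|)$, and its right-hand side is $(1,0,\dots,0)$. Apply Cramer's rule to a maximal nonsingular submatrix, whose determinant is at least one in absolute value. This produces a solution with coefficients $O(|K|^{2D-1})$. Consequently,
\begin{equation}\label{lower}
|\eta_K(t)|\ge c|K|^{1-2D}\qquad\text{for }t\in\mathcal I.
\end{equation}

Choose $\delta\in(0,1/3)$ with $(1+\delta)^2\le\kappa^{-1/2}(1-2\delta-\delta^2)$. Let $t\in\mathcal I$ and $|z-t|<c_0|K|^{-2D}$. If $c_0$ is small, then \eqref{lower} gives
\[
|\eta_K(z)-\eta_K(t)|\le Cc_0|K|^{1-2D}\le\delta|\eta_K(t)|.
\]
Since $\eta_K(t)$ is real, it follows that
\[
|\eta_K(z)^T\eta_K(z)|\ge(1-2\delta-\delta^2)|\eta_K(t)|^2,\qquad|\eta_K(z)|^2\le(1+\delta)^2|\eta_K(t)|^2.
\]
The lemma follows, because $\norm{\Pi(\eta)}=|\eta|^2/|\eta^T\eta|$.
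\end{proof}

We put $\Gamma^z(0)=0$. For every real $t$, $\Gamma^t$ is then a projection symbol, and each $\Gamma^t(K)$ is continuous in $t$. Moreover,
\begin{equation}\label{agree}
\Gamma^t(K)=\Pi(K\lm(t))\qquad\text{whenever }K\lm(t)\ne0.
\end{equation}

\subsection{Any number of scales}

\begin{proof}[Proof of Theorem \ref{thm.curve}]
Define $h(t)=\Phi(\Gamma^t)$ for $t\in\R$. This function is continuous by Lemma \ref{lem.diff}. If $t$ is transcendental, then $\lm(t)$ is irrational, and $h(t)=\hA(\lm(t))$ by \eqref{formula} and \eqref{agree}. The statement on $H$-convergence follows from \eqref{agree} and Corollary \ref{cor.H}.

To prove the regularity of $h$, let
\[
r_j=4^{-jD},\qquad U_j=\{z\in\C:\operatorname{dist}(z,\mathcal I)<c_0r_j\}.
\]
For $z\in U_j$, Lemma \ref{lem.strip} shows that $\Gamma^z(K)\mathbf 1_{\{|K|\le2^j\}}$ is a symbol. Let $h_j(z)$ be the value of $\Phi$ at this symbol. The symbol has finitely many nonzero entries, all holomorphic in $z$, and the Neumann series for \eqref{eq.P} converges uniformly. Hence $h_j$ is bounded and holomorphic in $U_j$. By \eqref{diff3}, $h_j\to h$ on $\mathcal I$, and
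\[
|h_j-h_{j-1}|\le C4^{-js}\le Cr_j^\sigma\qquad\text{in }U_j.
\]

Put $f_0=h_0$ and $f_j=h_j-h_{j-1}$ for $j\ge1$. Cauchy's estimates give $|f_j^{(l)}|\le C_lr_j^{\sigma-l}$ on $\mathcal I$ for all $l\ge0$. Let $m$ be the integer part of $\sigma$. Then $h=\sum_jf_j$ converges in $C^m(\mathcal I)$. Since $0<\sigma-m<1$,
\[
|h^{(m)}(t)-h^{(m)}(t')|\le C\sum_{j\ge0}r_j^{\sigma-m}\min\Big\{1,\frac{|t-t'|}{r_j}\Big\}\le C|t-t'|^{\sigma-m}.\qedhere
\]
\end{proof}

\subsection{Two scales}

\begin{proof}[Proof of Theorem \ref{thm.two}]
\textbf{Step 1: Regularity.} Apply Theorem \ref{thm.curve} with $D=1$ and $\mathcal I=[-2,2]$ to the curves $(1,t)$ and $(t,1)$, which cover $\RP^1$. On the overlap, the two extensions of each $\Pi(K\lm)$ agree by continuity. We obtain projection symbols $\Gamma^\rho$, $\rho\in\RP^1$, which are pointwise continuous in $\rho$. The function $\hA(\rho)=\Phi(\Gamma^\rho)$ satisfies \eqref{est.main}.

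\textbf{Step 2: The $H$-limits.} Let $\lm^{(k)}$ be as in the theorem. If $K\lm^{(k)}\neq0$ for large $k$, then \eqref{agree} gives $\Pi(K\lm^{(k)})\to\Gamma^\rho(K)$.

In case (i) the sequence is nonresonant. Indeed, $|a\cdot\lm^{(k)}|\to\infty$ if $a$ is not orthogonal to $\rho$, and any other $a\in\Z^2\setminus\{0\}$ is a nonzero multiple of $(q,-p)$. So Corollary \ref{cor.H} applies.

In case (ii), let $H=(p^2+q^2)^{1/2}$. We may assume that $H\ge5$, since the estimate is trivial otherwise. If $K\ne0$ annihilates $(p,q)$, then its rows are integer multiples of $(q,-p)$, and so $|K|\ge H$. Hence \eqref{cond.H} holds with $\Gamma=\Gamma^\rho$ and $N=H/5$. The estimate follows from Lemma \ref{lem.H}.

\textbf{Step 3: Sharpness.} For an integer $N\ge2$, let $K_0$ have first row $(N,N-1)$, second row $(N+1,N)$, and all other rows zero. The coefficients
\[
A(y)=\big(1+\tfrac12N^{-s}\cos2\pi K_0\cdot y\big)I
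\]
satisfy \eqref{ellipticity}--\eqref{smoothness} uniformly in $N$. By Lemma \ref{lem.lam}, $\hA(\lm)=I-m_N\Pi(K_0\lm)$, with $m_N$ comparable to $N^{-2s}$. We have
\[
K_0(1-N,N)^T=e_2,\qquad K_0(N,-N-1)^T=e_1,
\]
and the ratios $\lm_1/\lm_2$ of these two vectors differ by $1/(N(N+1))$. Let $0<\alpha<\min\{1,\sigma\}$. By interpolation between H\"older norms,
\[
cm_NN^{2\alpha}\le\norm{\hA-I}_{C^\alpha}\le Cm_N^{1-\alpha/\sigma}\norm{\hA-I}_{C^\sigma}^{\alpha/\sigma}.
\]
Thus $\norm{\hA-I}_{C^\sigma}\ge cN^{2(\sigma-s)}$, which is unbounded if $\sigma>s$.
\end{proof}

\begin{remark}\label{rmk.twophase}
The H\"older continuity of $\hA$ survives for composites with sharp interfaces. In place of \eqref{smoothness}, assume that $A$ is continuous almost everywhere, and that multiplication by $A$ is bounded on $H^{s_0}(\T^{d\times n})$ for some $s_0>0$. By \cite{Str}, this holds if $A$ is a function of $\mathbf 1_{Y_1}(y_1),\dots,\mathbf 1_{Y_n}(y_n)$, where the $Y_i$ are periodic Lipschitz inclusions.

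By interpolation, $B$ has norm at most $\kappa^{3/4}$ on $H^s$ for some small $s>0$. The Neumann series for \eqref{eq.P} then converges in $H^s$, so Lemmas \ref{lem.tail} and \ref{lem.diff} hold with this $s$. For a nonresonant sequence, \eqref{resid} follows from Weyl's equidistribution criterion, since $|G-AF|^2$ is Riemann integrable and $\norm{G-AF}_2\le CN^{-s}$. Therefore Theorem \ref{thm.curve}, the estimate \eqref{est.main} and Theorem \ref{thm.two}(i) remain true with this small $s$.
\end{remark}

\section{Prescribing the dependence on the ratio}

In this section $n=2$ and $d\ge3$. We identify $\RP^1$ with the unit circle through $u=\ell/\bar\ell$, where $\ell=\lm_1+\ii\lm_2$.

\subsection{An exactly solvable family}
We identify $\C$ with the plane spanned by $e_1$ and $e_2$. Let $a\ge1$ be an integer and let $\beta\in\Z[\ii]$ satisfy $|\beta|<a$. Denote by $K(a,\beta)\in\Z^{d\times2}$ the matrix of the real linear map $\ell\mapsto a\ell-\beta\bar\ell$; its rows after the second are zero. These matrices are distinct, no two of them are opposite, and $|K(a,\beta)|\le Ca$. For $K=K(a,\beta)$, put $z=z_K=\beta/a$ and $\zeta=K\lm\in\C$. Then
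\begin{equation}\label{blaschke}
\zeta/\bar\zeta=\varphi_z(u):=\frac{u-z}{1-\bar zu}=-z+(1-|z|^2)\frac{u}{1-\bar zu}.
\end{equation}

\begin{lemma}\label{lem.shear}
Let $g>0$. Let $\gamma_K\in\C$, indexed by the matrices $K=K(a,\beta)$, decay faster than any power of $|K|$. Then there is a smooth, symmetric, uniformly elliptic $A$ with
\[
\hA_{33}(u)=g+\sum_K\big(|\gamma_K|+\re\gamma_K\varphi_{z_K}(u)\big).
\]
\end{lemma}

\begin{proof}
Choose unit vectors $w_K\in\C$ with $|\gamma_K|\bar w_K^2=-\gamma_K$. Define a smooth field with values in the plane of $e_1$ and $e_2$ by
\[
b(y)=\sum_K2|\gamma_K|^{1/2}w_K\cos(2\pi K\cdot y).
\]
Let $A$ be the symmetric matrix with
\[
A\xi\cdot\xi=|\xi-\xi_3e_3+\xi_3b|^2+g\xi_3^2.
\]
For irrational $\lm$ and $\Gamma=\Gamma_\lm$, we have
\[
A(e_3-\Gamma b)=b-\Gamma b+\big(g+|b|^2-b\cdot\Gamma b\big)e_3.
\]
All the Fourier modes $K\neq0$ that occur here have zero rows after the second, so $\Gamma(K)e_3=0$. Therefore $e_3-\Gamma b$ is the third column of the solution of \eqref{cell}, and
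\[
\hA_{33}=g+\Ag{|b|^2}-\Ag{b\cdot\Gamma b}=g+\sum_K2|\gamma_K|\Big(1-\frac{(w_K\cdot K\lm)^2}{|K\lm|^2}\Big).
\]
It remains to use \eqref{blaschke} and the identity $2(w\cdot\zeta)^2/|\zeta|^2=1+\re(\bar w^2\zeta/\bar\zeta)$. The formula extends to all $u$ by continuity.
\end{proof}

\subsection{Simple fractions with rational poles}
For a power series $G=\sum_{k\ge0}g_ku^k$, set $\norm G_{(m)}=\sum_k(1+k)^m|g_k|$. We write $G^{\ge M}$ for the part of $G$ of degree at least $M$.

\begin{lemma}\label{lem.frac}
Assume that $\norm G_{(m)}<\infty$ for all $m$. Then there are finite sets $Z_j\subset16^{-j}\Z[\ii]\cap\{|z|\le1-2^{-j-1}\}$ and numbers $c_{j,z}$ such that
\[
G(u)=\sum_{j\ge1}\sum_{z\in Z_j}\frac{c_{j,z}}{1-\bar zu}\quad\text{for }|u|\le1,
\]
and, for all $m\ge0$,
\[
\sum_{z\in Z_j}|c_{j,z}|\le C_m2^{-jm}\norm G_{(m)}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: One approximation.} Let $N=2^j$, and let $V=\sum_{k<N}v_ku^k$ be a polynomial. Put $r=1-1/N$, so that $r^{-N}\le4$. Let $\omega$ run over the roots of unity of order dividing $N^2$, and consider
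\[
\frac1{N^2}\sum_\omega\frac{V(\omega/r)}{1-r\bar\omega u}.
\]
The coefficient of $u^k$ in this sum is $v_k$ for $k<N$ and zero for $N\le k<N^2$. For $k\ge N^2$ it is at most $4r^k\norm V_{(0)}$ in modulus. The weights $N^{-2}V(\omega/r)$ have total modulus at most $4\norm V_{(0)}$.

Replace each point $r\omega$ by a nearest point $z$ of $N^{-4}\Z[\ii]$, and call the resulting function $\mathcal TV$. We have $|z|\le1-1/(2N)$ and $|z^k-(r\omega)^k|\le CkN^{-4}e^{-k/(2N)}$. Hence the coefficient of $u^k$ in $R=V-\mathcal TV$ is at most
\[
C\norm V_{(0)}\big(kN^{-4}e^{-k/(2N)}+\mathbf 1_{\{k\ge N^2\}}e^{-k/N}\big)\le C\norm V_{(0)}N^{-3}e^{-k/(4N)}.
\]
Summing over $k$, we obtain
\begin{equation}\label{onestep}
\norm{R^{\ge M}}_{(0)}\le CN^{-2}e^{-M/(4N)}\norm V_{(0)}\qquad\text{for }M\ge0.
\end{equation}

\textbf{Step 2: Iteration.} Put $G_1=G$. Given $G_j$, let $V_j$ be its part of degree less than $2^j$. Apply Step 1 with $N=2^j$, and set
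\[
G_{j+1}=G_j-\mathcal TV_j,\qquad R_j=V_j-\mathcal TV_j.
\]
By induction,
\[
G_{j+1}=\Big(G+\sum_{i<j}R_i\Big)^{\ge2^j}+R_j.
\]
Thus, by \eqref{onestep}, the numbers $\alpha_j=\norm{G_j}_{(0)}$ satisfy
\[
\alpha_{j+1}\le2^{-jm}\norm G_{(m)}+C\sum_{i\le j}4^{-i}\exp(-2^{j-i-2})\,\alpha_i.
\]
Since $2^{(j+1-i)m}\exp(-2^{j-i-2})\le C_m$, it follows that
\[
2^{(j+1)m}\alpha_{j+1}\le C_m\norm G_{(m)}+C_m\sum_{i\le j}4^{-i}\,2^{im}\alpha_i.
\]
The discrete Gronwall inequality gives $\alpha_j\le C_m2^{-jm}\norm G_{(m)}$ for every $m$. Therefore $G=\sum_j\mathcal TV_j$, and the weights in $\mathcal TV_j$ have total modulus at most $4\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
The entry $\hA_{33}$ is smooth by Theorem \ref{thm.two}. It is positive because $H$-limits are elliptic.

Conversely, let $f$ be smooth and positive on the circle, and let $\delta=\frac12\min f$. By \eqref{blaschke}, the Poisson kernel $\mathcal P_z(u)=(1-|z|^2)/|1-\bar zu|^2$ can be written as
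\begin{equation}\label{poisson}
\mathcal P_z=\frac{1-|z|}{1+|z|}+|\gamma|+\re\gamma\varphi_z,\qquad\gamma=\frac{2\bar z}{1-|z|^2}.
\end{equation}
The Poisson integrals of the positive function $f-\delta$ converge to it in $C^4$. Taking Riemann sums and moving the poles slightly, we obtain
\[
f=\delta+\sum_ic_i\mathcal P_{z_i}+\psi.
\]
Here the sum is finite, $c_i>0$, the $z_i$ are distinct points of $\Q(\ii)$ in the open unit disc, and $\norm\psi_{C^4}$ is as small as we wish. We write each $z_i$ as $\beta/a$ with $a$ divisible by $3$.

Next, write $\psi=\psi_0+\re(uG(u))$, where $\psi_0$ is the mean of $\psi$ and $G$ is a power series with rapidly decreasing coefficients. We have $\norm G_{(2)}\le C\norm\psi_{C^4}$. Apply Lemma \ref{lem.frac}, and set
\[
\gamma_K=\frac{c_{j,z}}{1-|z|^2}\qquad\text{for }K=K(16^j,16^jz),\ z\in Z_j.
\]
These matrices differ from those attached to the $z_i$. Since $1-|z|^2\ge2^{-j-1}$, the numbers $\gamma_K$ decay faster than any power of $|K|$, and $\sum|\gamma_K|\le C\norm\psi_{C^4}$. By \eqref{blaschke},
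\[
\psi=g'+\sum_K\big(|\gamma_K|+\re\gamma_K\varphi_{z_K}\big),
\]
where the constant $g'$ satisfies $|g'|\le C\norm\psi_{C^4}$. Choose $\psi$ so small that $|g'|<\delta$. In view of \eqref{poisson}, $f$ then has the form in Lemma \ref{lem.shear} with $g\ge\delta+g'>0$.
\end{proof}

\section{Three or more scales}

\begin{proof}[Proof of Theorem \ref{thm.many}]
(i) Let $\mu\to\lm$ along irrational vectors. If $K\lm\ne0$, then $\Pi(K\mu)\to\Pi(K\lm)$. If $K\lm=0$ and $K\ne0$, then all the rows of $K$ are multiples of one vector $a$. Thus $K=ka^T$, and $\Pi(K\mu)=\Pi(k)$. So $\Gamma_\mu$ converges pointwise, and the claim follows from \eqref{formula} and Lemma \ref{lem.diff}.

(ii) Fix $\lm\in\Q^n\setminus\{0\}$. Since $n\ge3$, there are linearly independent $a,a'\in\Z^n$ orthogonal to $\lm$. Let $K_0$ have the rows $a,a',0,\dots,0$. The map $\mu\mapsto(a\cdot\mu,a'\cdot\mu)$ is onto $\R^2$, and irrational vectors are dense. Hence there are irrational sequences $\mu^{(k)},\nu^{(k)}\to\lm$ with
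\[
\Pi(K_0\mu^{(k)})\to\Pi(e_1),\qquad\Pi(K_0\nu^{(k)})\to\Pi(e_2).
\]
After passing to subsequences, $\Gamma_{\mu^{(k)}}$ and $\Gamma_{\nu^{(k)}}$ converge pointwise to projection symbols $\Gamma$ and $\Gamma'$. These do not depend on $A$. By Lemma \ref{lem.diff}, $\hA$ has no limit at $\lm$ whenever
\[
\Delta(A):=\Phi(\Gamma)-\Phi(\Gamma')\ne0.
\]

The Neumann series for \eqref{eq.P} shows that $\Delta$ is continuous on $\mathcal A$ and real analytic on every closed segment in $\mathcal A$. By Lemma \ref{lem.lam}, it does not vanish at
\[
A_0=\big(1+\tfrac12\cos2\pi K_0\cdot y\big)I.
\]
Therefore $\Delta$ has only finitely many zeros on the segment from any $A\in\mathcal A$ to $A_0$. It follows that $\{\Delta\ne0\}$ is open and dense in $\mathcal A$. We conclude by Baire's theorem, since $\Q^n$ is countable.

(iii) Let $\lm(t)$ be an affine parametrization of the line. For every $a\ne0$, the affine function $a\cdot\lm(t)$ is not identically zero. So $\lm(t)$ is irrational for all but countably many $t$.

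For $K\ne0$, either $K\lm(t)$ stays in a one-dimensional subspace, or it runs along a line that misses the origin. In the first case $\Pi(K\lm(t))$ is constant, apart from at most one removable point. In the second case the direction of $K\lm(t)$ turns monotonically through the angle $\pi$. In both cases,
\[
\int_\R\norm{\partial_t\Pi(K\lm(t))}\,dt\le\pi.
\]
By \eqref{diff2}, for $t_1<t_2$ with $\lm(t_1)$ and $\lm(t_2)$ irrational,
\begin{equation}\label{ac}
|\hA(\lm(t_2))-\hA(\lm(t_1))|\le C\int_{t_1}^{t_2}\sum_{K\ne0}|K|^{-2s}\norm{\partial_t\Pi(K\lm(t))}\,dt.
\end{equation}
Since $2s>nd$, the integrand has $L^1(\R)$ norm at most $C$. This proves (iii).

(iv) The function $\Pi(K\lm)$ is constant almost everywhere if $K$ has rank one. Otherwise, choose two independent rows of $K$, and let $\lm_W$ be the orthogonal projection of $\lm$ onto their span $W$. These rows form an integer matrix whose two singular values are at most $|K|$ and have product at least one. Hence $|K\lm|\ge|\lm_W|/|K|$, and
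\[
|\nabla_\lm\Pi(K\lm)|\le\frac{C|K|}{|K\lm|}\le\frac{C|K|^2}{|\lm_W|}.
\]
For $p<2$, the function $|\lm_W|^{-1}$ is bounded in $L^p$ of any fixed ball, uniformly in the plane $W$. As $2s>nd+2$, we obtain
\[
\sum_{K\ne0}|K|^{-2s}|\nabla_\lm\Pi(K\lm)|\in L^p_{\rm loc}(\R^n).
\]
Almost every line parallel to a coordinate axis contains an irrational vector. By \eqref{ac}, on each such line $\hA$ agrees almost everywhere with an absolutely continuous function whose derivative is bounded by $C$ times the sum above. Thus $\hA\in W^{1,p}_{\rm loc}$.

Finally, for the coefficient $A_0$ in (ii), Lemma \ref{lem.lam} gives
\[
\hA(\lm)=I-\big(1-\tfrac{\sqrt3}2\big)\Pi(K_0\lm).
\]
The gradient of this function is comparable to the inverse distance to $\ker K_0$. This kernel is a nonzero subspace of codimension two, so the gradient is not square integrable near any of its points.
\end{proof}

\end{document}
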